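\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\subjclass[2020]{53A10, 53C42}

\begin{document}

\title[Small G-rank and the maximum principle]
{A maximum principle proof of the Bernstein theorem for minimal
submanifolds of small G-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein type theorem of Jost, Xin and Yang for
complete minimal submanifolds of $\R^{n+m}$ whose Gauss map has rank at most
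$2$. The curvature estimate behind it is obtained by evaluating one Laplacian
at one maximum point. The hypothesis of polynomial volume growth turns out to
be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein proved that planes are the only entire minimal graphs in $\R^3$. To
reach the same conclusion in all dimensions and codimensions one needs further
hypotheses, and a natural one is a restriction on the slope. For hypersurfaces
it is enough that the slope be bounded (Moser \cite{m}), or that it grow
sublinearly in the extrinsic distance (Ecker and Huisken \cite{e-h}). For
two-dimensional graphs of any codimension, bounded slope is enough by the work
of Chern and Osserman \cite{c-o}.

Jost, Xin and Yang \cite{j-x-y} treated minimal $n$-submanifolds of $\R^{n+m}$
for which the rank of the Gauss map, called the \emph{G-rank}, is at most $2$.
Their main theorem says that a complete submanifold of this kind is affine if
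it has polynomial volume growth and its slope $v$ is $o(R^{2/3})$ on extrinsic
balls of radius $R$. Their proof starts from differential inequalities for $v$
and for the second fundamental form $B$. It passes to $L^p$-estimates, then by
a mean value inequality to a pointwise estimate containing a ratio of volumes,
and finally selects radii along which this ratio is bounded.

A second approach comes from the theorem of Dajczer, Kasioumis, Savas-Halilaj
and Vlachos \cite{d-k-s-v} that a proper minimal submanifold of G-rank at most
$2$ is a cylinder over a surface. As they observe, this reduces the Bernstein
problem for entire graphs to dimension two. Their proof rests on the structure
theory of nullity foliations, a stratification of the set $\{B=0\}$, and the
removal of singularities of harmonic maps.

The proof given here needs neither integral estimates nor structure theory,
and it does not use the volume hypothesis. With $w$ and $D_R$ as defined in
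\S 2, the result is the following.

\begin{thm}\label{t1}
Suppose that $M^n\to\R^{n+m}$ is complete and minimal, that its G-rank is at
most $2$, and that $w>0$. If $v=w^{-1}$ satisfies
\begin{equation}\label{growth}
\sup_{D_R(p_0)}v=o(R^{2/3})\qquad (R\to\infty)
\end{equation}
for some $p_0\in M$, then $M$ is an affine subspace.
\end{thm}

We also recover the other two theorems stated in the introduction of
\cite{j-x-y}. For $f:\R^n\to\R^m$ write
$\De_f=\det\big(\delta_{ij}+\lan\partial_if,\partial_jf\ran\big)^{1/2}$.

\begin{thm}\label{t2}
If the graph of $f:\R^n\to\R^m$ is minimal with G-rank at most $2$, and
$\De_f=o(R^{2/3})$ with $R^2=|x|^2+|f(x)|^2$, then $f$ is affine.
\end{thm}

\begin{thm}\label{t3}
If the graph of $f:\R^2\to\R^m$ is minimal and $\De_f=o(|x|^2)$, then $f$ is
affine.
\end{thm}

In \cite{j-x-y} the last statement has the stronger hypothesis
$\De_f=O(|x|^{1-\ep})$.

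The idea for Theorem \ref{t1} is that the function $u=|B|^2v^3$ satisfies
\[
\De\log u\ge 0,\qquad \De v^3\ge 3u .
\]
The first inequality has no strictly positive term for the maximum principle
to use. A higher power of $v$ in $u$ would produce one, but would lose the
exponent $2/3$. We multiply $u$ by $\exp(v^3/\max v^3)$ instead. This factor
lies between $1$ and $e$, and by the second inequality it supplies the missing
term.

Bounded weights of this sort are a familiar device in Bernstein's method.
Ecker and Huisken \cite{e-h2}, following Caffarelli, Nirenberg and Spruck, use
a similar one for hypersurfaces. Al\'{\i}as and Mero\~no \cite{a-m} recently
proved the classical theorem in $\R^3$ by applying the Omori--Yau principle to
a function of the curvature and the angle. The two inequalities for $v$ and
$|B|$ that we start from are due to Jost, Xin and Yang
\cite{j-x-y0,j-x-y}. We prove them again, without Pl\"ucker relations or a
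normal form for $B$. The new part is the argument of \S 4.

In \S 2 we fix notation and record two general identities, which are
specialized to G-rank at most $2$ in \S 3. The curvature estimate and the
proof of Theorem \ref{t1} are in \S 4. The remaining sections are not needed
for that proof: \S 5 treats graphs, and \S 6 discusses the exponents.

\section{Fundamental formulas}

Let $F:M^n\to\R^{n+m}$ be a minimal isometric immersion of a connected
oriented manifold without boundary. The case $n=1$ is trivial, so let $n\ge2$.
For $p_0\in M$ put $r=|F-F(p_0)|$ and $D_R=D_R(p_0)=\{r\le R\}$. Since
$\De F=0$,
\begin{equation}\label{r}
\De r^2=2n,\qquad |\n r^2|^2\le 4r^2 .
\end{equation}

Given an orthonormal tangent basis $\{e_i\}$, write $B_{ij}=B(e_i,e_j)$ and
$B_{ijk}=(\n_{e_k}B)(e_i,e_j)$. By the Codazzi equations and minimality,
$B_{ijk}$ is symmetric and trace-free in all its indices. By the Gauss
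equations, the scalar curvature is $-|B|^2$. If $A^\alpha$ are the shape
operators of an orthonormal normal basis, Simons' identity \cite{si} reads
\begin{equation}\label{simons}
\tfrac12\De|B|^2=|\n B|^2-\sum_{\alpha,\beta}
\Big(\big(\tr A^\alpha A^\beta\big)^2+\big|[A^\alpha,A^\beta]\big|^2\Big).
\end{equation}

Fix an oriented $n$-plane $\R^n\subset\R^{n+m}$, with orthogonal projection
$\pi$. Put $x=\pi\circ F$ and $Q=dx$. The \emph{$w$-function} is the Jacobian
\[
w=\det Q=\det(Qe_1,\dots,Qe_n),
\]
where $\{e_i\}$ is positively oriented. When $w>0$, the map $Q$ is invertible
and we put $v=w^{-1}$.

\begin{lem}\label{l1}
If $w>0$ and $S_i$ denotes the endomorphism $X\mapsto Q^{-1}\pi B(e_i,X)$ of
the tangent space, then
\begin{equation}\label{logv}
\De\log v=|B|^2+\sum_i\tr(S_i^2).
\end{equation}
\end{lem}

\begin{proof}
The Hessian of $F$ is $B$, so $Q^{-1}\n_{e_i}Q=S_i$. The components of $x$ are
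harmonic, so the Ricci identity gives $\sum_i\n^2_{e_i,e_i}Q=Q\circ\Ric$. In a
parallel frame along the geodesic with direction $e_i$,
\[
(\log\det Q)''=\tr(Q^{-1}Q'')-\tr\big((Q^{-1}Q')^2\big).
\]
Summing over $i$ gives $\De\log w=\tr\Ric-\sum_i\tr(S_i^2)$, and
$\tr\Ric=-|B|^2$.
\end{proof}

\section{Small G-rank cases}

The differential of the Gauss map $p\mapsto T_pM$ sends $X$ to $B(X,\cdot)$.
Its kernel is therefore $\mathcal K=\{X:B(X,\cdot)=0\}$. Assume that the
G-rank is at most $2$. At any given point we can then choose $\{e_i\}$ with
$e_3,\dots,e_n\in\mathcal K$, so that
\begin{equation}\label{ab}
B_{11}=-B_{22}=:a,\qquad B_{12}=:b,\qquad B_{ij}=0\ \text{ if }i\ge3 .
\end{equation}
We remain free to rotate $e_1,e_2$.

\begin{pro}\label{p1}
If the G-rank is at most $2$ and $w>0$, then $\De\log v\ge|B|^2$.
\end{pro}

\begin{proof}
Write $Q^{-1}\pi a=\sum_j\xi_je_j$ and $Q^{-1}\pi b=\sum_j\zeta_je_j$. By
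\eqref{ab}, $S_i=0$ for $i\ge3$. The matrices of $S_1$ and $S_2$ vanish
outside their first two columns, and their upper left blocks are
\[
\begin{pmatrix}\xi_1&\zeta_1\\ \xi_2&\zeta_2\end{pmatrix},\qquad
\begin{pmatrix}\zeta_1&-\xi_1\\ \zeta_2&-\xi_2\end{pmatrix}.
\]
Hence $\sum_i\tr(S_i^2)=(\xi_1-\zeta_2)^2+(\xi_2+\zeta_1)^2\ge0$ in
\eqref{logv}.
\end{proof}

\begin{pro}\label{p2}
If the G-rank is at most $2$, then $\De\log|B|^2\ge-3|B|^2$ wherever $B\ne0$.
\end{pro}

\begin{proof}
By \eqref{ab} we have $|B|^2=2(|a|^2+|b|^2)$ and
\[
\tr A^\alpha A^\beta=2(a_\alpha a_\beta+b_\alpha b_\beta),\qquad
\big|[A^\alpha,A^\beta]\big|^2=8(a_\alpha b_\beta-a_\beta b_\alpha)^2 .
\]
So the sum in \eqref{simons} equals
\[
4|a|^4+4|b|^4+16|a|^2|b|^2-8\lan a,b\ran^2
\le6(|a|^2+|b|^2)^2=\tfrac32|B|^4 ,
\]
and consequently
\[
\De\log|B|^2=\frac{\De|B|^2-4\big|\n|B|\big|^2}{|B|^2}
\ge\frac{2|\n B|^2-4\big|\n|B|\big|^2}{|B|^2}-3|B|^2 .
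\]
It remains to prove the refined Kato inequality
$|\n B|^2\ge2\big|\n|B|\big|^2$.

On the open set $\{B\neq0\}$, \eqref{ab} shows that $\mathcal K$ has dimension
exactly $n-2$, so it is a smooth bundle there. Differentiating $B(Y,Z)=0$ for
sections $Y,Z$ of $\mathcal K$ shows that $B_{ijk}=0$ when two of the indices
are at least $3$. In particular $B_{22k}=-B_{11k}$. Put
\[
T_k=\sum_{i,j\le2}|B_{ijk}|^2=2|B_{11k}|^2+2|B_{12k}|^2 .
\]
Since $B_{121}=B_{112}$ and $B_{122}=-B_{111}$, we have $T_1=T_2$. By the
symmetry of $B_{ijk}$,
\[
|\n B|^2=2T_1+3\sum_{k\ge3}T_k .
\]
On the other hand, $|B|\,\n_{e_k}|B|=\sum_{i,j\le2}\lan B_{ij},B_{ijk}\ran$
gives $(\n_{e_k}|B|)^2\le T_k$. We may assume that $e_1,e_2$ were rotated so
that $e_2\perp\n|B|$ at the point in question. Then
$\big|\n|B|\big|^2\le T_1+\sum_{k\ge3}T_k\le\frac12|\n B|^2$.
\end{proof}

\section{Curvature estimates}

\begin{thm}\label{est}
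Let $M^n\to\R^{n+m}$ be minimal, with G-rank at most $2$ and $w>0$. If $D_R$
is compact, then
\begin{equation}\label{main}
(R^2-r^2)^2\,|B|^2v^3\le 4nR^2\max_{D_R}v^3\qquad\text{on }D_R .
\end{equation}
\end{thm}

\begin{proof}
Put $u=|B|^2v^3$, $\eta=R^2-r^2$, $\Lambda=\max_{D_R}v^3$ and
\[
\Phi=\eta^2\,u\,e^{v^3/\Lambda}.
\]
We may assume that the maximum of $\Phi$ on $D_R$ is positive. It is then
attained at a point $p$ where $\eta>0$ and $B\ne0$. At $p$, Propositions
\ref{p1} and \ref{p2} give
\[
\De\log u\ge0,\qquad \De v^3\ge 3v^3\De\log v\ge3u ,
\]
while \eqref{r} and $n\ge2$ give
\[
\De\log\eta\ge-\frac{2n\eta+4r^2}{\eta^2}\ge-\frac{2nR^2}{\eta^2}.
\]
Hence at $p$
\[
0\ge\De\log\Phi\ge\frac{3u}{\Lambda}-\frac{4nR^2}{\eta^2},
\]
that is, $\eta^2u\le\frac43nR^2\Lambda$. Therefore, at every point of $D_R$,
\[
\eta^2u\le\Phi\le\Phi(p)\le\tfrac{4e}{3}\,nR^2\Lambda\le4nR^2\Lambda .
\qedhere
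\]
\end{proof}

The compactness of $D_R$ follows from the growth of $v$, by the argument of
Hadamard's global inverse function theorem. We use the standard fact that a
local isometry from a complete connected manifold to $\R^n$ is a covering, and
hence a diffeomorphism \cite[Chapter IV, Theorem 4.6]{k-n}.

\begin{lem}\label{graph}
If $M$ is complete, $w>0$ and $v\le C(1+r)$ for a constant $C$, then
$x:M\to\R^n$ is a diffeomorphism. In particular every $D_R$ is compact.
\end{lem}

\begin{proof}
The singular values of $dx$ are at most $1$ and their product is $w$, so each
is at least $w$. A divergent curve starting at $p_0$ has infinite length, and
$r\le s$ along it, where $s$ is arc length. Its image under $x$ thus has
length at least $\int_0^\infty\frac{ds}{C(1+s)}=\infty$. So the pull-back by
$x$ of the Euclidean metric is complete, and $x$ is a diffeomorphism. Finally,
$D_R$ is a closed subset of the compact set $\{|x-x(p_0)|\le R\}$.
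\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{growth}, Lemma \ref{graph} applies. So $M$ is an entire graph and
\eqref{main} holds for every $R$. Fix $p\in M$, divide \eqref{main} at $p$ by
$R^4$, and let $R\to\infty$. The left side tends to $(|B|^2v^3)(p)$, and the
right side tends to $0$ by \eqref{growth}. Thus $B\equiv0$ and $M$ is an
affine subspace.
\end{proof}

\section{Graphical cases}

\begin{proof}[Proof of Theorem \ref{t2}]
An entire graph is complete. With respect to the plane of the independent
variables it has $w>0$ and $v=\De_f$. Hence Theorem \ref{t1} applies.
\end{proof}

For surfaces, Liouville's theorem can replace the curvature estimate. The
global isothermal coordinate below is Osserman's \cite[\S 5]{o}; we include
its construction. It was combined with Liouville's theorem in \cite{h-s-v} to
treat graphs with bounded Jacobian.

\begin{proof}[Proof of Theorem \ref{t3}]
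Regard the graph $M$ as a simply connected Riemann surface. The function
$\chi=x^1+\sqrt{-1}\,x^2$ is a harmonic, orientation preserving diffeomorphism
onto $\C$. So $\partial\chi$ is a holomorphic $1$-form and
$|\partial\chi|>|\bar\partial\chi|$. Write $\partial\chi=dz$. Since
$|d\chi|\le2|dz|$, the flat metric $|dz|^2$ is complete, and $z:M\to\C$ is
biholomorphic. The function $\chi_{\bar z}$ is antiholomorphic with modulus
less than $1$, hence equal to a constant $c$. After a translation,
$\chi=z+c\bar z$ with $|c|<1$.

The induced metric is $2|F_z|^2|dz|^2$ and its area element is
$v\,dx^1dx^2$, so
\begin{equation}\label{iso}
2|F_z|^2=(1-|c|^2)\,v .
\end{equation}
The hypothesis says that $v=o(|z|^2)$. Thus the entire map $F_z$ is $o(|z|)$,
and therefore constant. It follows that $F$, and with it $f$, is affine.
\end{proof}

\section{Discussions}

The holomorphic curve $\{(z,z^2)\}\subset\C^2$ has $v=1+4|z|^2$, which is
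asymptotic to $4r$. So $o(|x|^2)$ cannot be replaced by $O(|x|^2)$ in Theorem
\ref{t3}, and $o(R^{2/3})$ cannot be replaced by $O(R)$ in Theorem \ref{t1}.

The estimate \eqref{main} does not reach the rates between $R^{2/3}$ and $R$.
They can be covered at the price of the deeper cylinder theorem
\cite[Corollary 2]{d-k-s-v}: \emph{a complete, properly immersed minimal
submanifold $M^n$ of Euclidean space with $\dim\mathcal K\ge n-2$ everywhere
is a cylinder $N^2\times\R^{n-2}$ over a minimal surface $N$.}

\begin{pro}
Theorem \ref{t1} remains true with $o(R)$ in place of $o(R^{2/3})$.
\end{pro}

\begin{proof}
By Lemma \ref{graph}, $M$ is proper, so $M=N\times E$ for an $(n-2)$-plane
$E$. Contracting the unit $n$-vector of $\R^n$ with the unit $(n-2)$-vector of
$E$ gives a simple $2$-vector in $E^\perp$, which is nonzero because $w>0$.
With respect to the plane of this $2$-vector, the $w$-function of $N$ is a
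positive constant multiple of $w$. We may thus assume $n=2$. By Lemma
\ref{graph} again, $M$ is an entire graph and \eqref{iso} holds, so
$|dF|\le\sqrt v\,|dz|$.

Given $\ep>0$, choose $C_\ep>0$ such that $h=(\ep r+C_\ep)^{1/2}\ge\sqrt v$.
Then $|dh|\le\frac{\ep}{2h}|dF|\le\frac\ep2|dz|$ almost everywhere, whence
$\sqrt v\le h(0)+\frac\ep2|z|$. So $v=o(|z|^2)$, and Theorem \ref{t3} applies.
\end{proof}

\end{document}
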